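\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{conj}[teo]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\newtheorem{notation}[teo]{Notation}
\newcommand{\remk}{\medskip\noindent\textit{Remark:~}}
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sym}{\mathrm{sym}}

\title{Symmetrization of multisegments by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

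\begin{document}

\begin{abstract}
We give an elementary proof of Deng's symmetrization theorem, which
reduces the multiplicities $m(\bb,\ba)$ in the standard representations
of a $p$-adic $GL_N$ to the case of symmetric multisegments, and of
Zelevinsky's conjecture that they depend only on the relative position
of the segments. The proof takes place in the Grothendieck ring and uses
no geometry.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this article is to deduce the symmetrization theorem of
Deng \cite{D} directly from Zelevinsky's paper \cite{Z2} of 1980.

Let $F$ be a $p$-adic field and $\rho$ an irreducible cuspidal
representation of $GL_g(F)$, and put $\nu=|\det|$. The irreducible
representations with cuspidal support on the line
$\{\rho\nu^i:i\in\Z\}$ are indexed by multisegments,
$\ba\mapsto L_\ba$. Each multisegment also defines an induced
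representation $\pi(\ba)$, and $m(\bb,\ba)$ is the multiplicity of
$L_\bb$ in $\pi(\ba)$. It is nonzero exactly when $\bb$ lies in the set
$S(\ba)=\{\bb:\bb\le\ba\}$, where $\le$ is Zelevinsky's order.

Deng's main result has two halves. The first concerns the operation
$\ba\mapsto\ba^{(k)}$ which deletes $k$ from the segments ending in $k$.
For any integers $k_1,\dots,k_r$, the iterated operation maps an explicit
subset $S(\ba)_{k_1,\dots,k_r}$ of $S(\ba)$ bijectively onto
$S(\ba^{(k_1,\dots,k_r)})$, and it preserves order and multiplicities.
The same holds for the beginnings of segments. The second half says that
every $\ba$ is obtained by such operations from a symmetric multisegment
$\ba^\sym$, so that
\[
 m(\bb,\ba)=m(\bb^\sym,\ba^\sym)\qquad(\bb\in S(\ba)).
\]
From this he deduces the following statement.

\begin{conj}[{\cite[8.7]{Z2}}]\label{conj}
On a given cuspidal line, $m(\bb,\ba)$ is determined by the relative
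position of the segments of $\ba$ and $\bb$.
\end{conj}

\bigskip

We first review the existing proofs. The one in \cite{D} begins with the
$p$-adic Kazhdan--Lusztig formula \cite{Z3,CG,A}, which expresses
$m(\bb,\ba)$ through the intersection cohomology of graded nilpotent
orbits. It then compares the orbit closures before and after truncation,
using a fibration over a Grassmannian, the normality of Schubert
varieties and Zariski's main theorem. The conjecture requires a further
comparison of two symmetrizations.

The symmetrization identity and the conjecture can also be read off from
an earlier formula for $m(\bb,\ba)$ in terms of the Kazhdan--Lusztig
polynomials of $S_n$, where $n$ is the number of segments of $\ba$.
Suzuki \cite{S} obtained that formula by means of a functor from category
$\mathcal O$ to modules over the degenerate affine Hecke algebra.
Henderson \cite{H} obtained it from the $p$-adic Kazhdan--Lusztig formula,
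Zelevinsky's embedding of orbits in Schubert varieties \cite{Z4}, and a
cancellation theorem of Billey and Warrington. More recent work
\cite{CW,DHXZ} relates truncation to translation functors for $GL_n(\C)$.
Each of these approaches transfers the problem to perverse sheaves or to
the representations of a complex Lie algebra or group.

\bigskip

\emph{Here} no transfer is made. We use only the properties of the
Grothendieck ring listed in Theorem \ref{teo:Z}, and the argument applies
to every $\rho$ without the theory of types.

The key step is in \emph{section \ref{sec:descent}}. A suitable component
$\D$ of the Jacquet functor sends $\pi(\ba)$ to $\pi(\ba^{(k)})$, and
induction with a power of $\rho\nu^k$ is a right inverse to it. Both maps
send true representations to true representations. This alone forces
$\D$ to send the constituents of $\pi(\ba)$ to irreducible
representations or to zero, and the first half of Deng's result follows
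by comparing coefficients (Theorem \ref{teo:descent} and Proposition
\ref{prop:iter}).

In \emph{section \ref{sec:reduction}} we move the endpoints of the
segments outwards, one unit at a time, while keeping fixed the permutation
which matches beginnings with ends. This proves the second half (Theorem
\ref{teo:main}). Two multisegments in the same relative position can be
moved to the \emph{same} symmetric multisegment, so Conjecture \ref{conj}
is immediate (Theorem \ref{teo:conj}). For completeness, section
\ref{sec:KL} recovers the Kazhdan--Lusztig formula in $S_n$. It is the
only place where geometry appears, and nothing else depends on it.

Several ingredients have a history. The irreducibility of highest
derivatives with respect to a cuspidal representation is due to
Grojnowski and Vazirani \cite{GV}, Jantzen \cite{J} and M\'inguez
\cite{M}, who use induction and restriction in a similar way. For their
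effect on multisegments see \cite[Theorem 5.11]{LM} and
\cite[Lemma 3.6]{G}. Proposition \ref{prop:key} could be derived from
those results, but the case we need has a short proof by counting, and we
give it in full. Deng himself uses the positivity of partial derivatives
to treat one extreme case \cite[\S5.2]{D}. The indexing of multisegments
by permutations in section \ref{sec:frames} is that of \cite{S,H}. What
we contribute is the observation that positivity proves the whole theorem.

Finally, two statements found in \cite{D} are outside our scope. One is
the equality of intersection cohomology polynomials under truncation,
which serves there as an intermediate step and is not needed here. The
other is the independence of $m(\bb,\ba)$ from $\rho$, which is quoted
there from the theory of types (see also \cite{B}).

\section{Zelevinsky's classification and partial derivatives}

We fix $\rho$ throughout. A \emph{segment} is an interval $[i,j]$ of
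integers with $i\le j$. Its \emph{beginning} is $i$, its \emph{end} is
$j$, and it stands for $\{\rho\nu^i,\dots,\rho\nu^j\}$. We write
$[i]=[i,i]$. A \emph{multisegment} is a finite formal sum of segments. The
symbol $[i,i-1]$ denotes the empty segment, which is omitted from such
sums.

\begin{definition}
Two segments are \emph{linked} if they can be written as $[i,j]$ and
$[i',j']$ with $i<i'\le j+1\le j'$. An \emph{elementary operation}
replaces such a pair by $[i,j']$ and $[i',j]$. We write $\bb\le\ba$, or
$\bb\in S(\ba)$, if a sequence of elementary operations leads from $\ba$
to $\bb$.
\end{definition}

This is a partial order. An elementary operation preserves the union of
the segments, counted with multiplicities, so $S(\ba)$ is finite.

Let $\R$ be the direct sum, over $d\ge0$, of the Grothendieck groups of
finite length smooth complex representations of $GL_{gd}(F)$ with
cuspidal support on the line of $\rho$. An element of $\R$ or of
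$\R\otimes\R$ is \emph{effective} if its coefficients in the basis of
irreducible classes are nonnegative. Let $L_\Delta$ be the irreducible
representation attached in \cite{Z2} to a segment $\Delta$, with
$L_\emptyset=1$. For $\ba=\Delta_1+\dots+\Delta_n$ put
\[
 \pi(\ba)=L_{\Delta_1}\times\dots\times L_{\Delta_n}\in\R,
\]
where $\times$ is normalized parabolic induction.

\begin{teo}[{\cite[1.7, 1.9, 3.4, 6.1, 7.1]{Z2}}]\label{teo:Z}
\leavevmode
\begin{description}
\item[(1)] $\R$ is a commutative ring under $\times$, and a product of
effective elements is effective.
\item[(2)] The irreducible classes $L_\ba$ are indexed by the
multisegments, and
\[
 \pi(\ba)=\sum_\bb m(\bb,\ba)L_\bb,
\]
where $m(\ba,\ba)=1$, and $m(\bb,\ba)>0$ if and only if $\bb\le\ba$.
\item[(3)] The Jacquet functors define a ring homomorphism
$J:\R\to\R\otimes\R$ which preserves effective elements, and
\[
 J(L_{[i,j]})=\sum_{r=i-1}^{j}L_{[i,r]}\otimes L_{[r+1,j]}.
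\]
\end{description}
\end{teo}

\begin{notation}
For $k\in\Z$, let $\ell_k(\ba)$ be the number of segments of $\ba$ which
end in $k$. The \emph{right truncation} $\ba^{(k)}$ is obtained by
replacing each segment $[i,k]$ of $\ba$ by $[i,k-1]$. The \emph{left
truncation} ${}^{(k)}\ba$ is obtained by replacing each $[k,j]$ by
$[k+1,j]$.
\end{notation}

Note that $\bb\le\ba$ implies $\ell_k(\bb)\le\ell_k(\ba)$. The next lemma
describes one homogeneous component of the partial derivative of
\cite{D}.

\begin{lemma}\label{lem:D}
Let $k\in\Z$ and $\ell\ge0$. There is an additive map $\D:\R\to\R$ which
preserves effective elements and satisfies
\[
 \D\pi(\ba)=\begin{cases}
 \pi(\ba^{(k)})&\text{if }\ell_k(\ba)=\ell,\\
 0&\text{if }\ell_k(\ba)<\ell.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Write $J(z)=\sum_\bb z_\bb\otimes L_\bb$ and put $\D z=z_{\ell[k]}$. This
map preserves effective elements because $J$ does. By Theorem
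\ref{teo:Z}(3), $J(\pi(\ba))$ is the sum of the terms
$\pi(\ba')\otimes\pi(\ba'')$ over all ways of cutting each segment of
$\ba$ into a left part, placed in $\ba'$, and a right part, placed in
$\ba''$. Either part may be empty. By Theorem \ref{teo:Z}(2),
$L_{\ell[k]}$ occurs in $\pi(\ba'')$ only for $\ba''=\ell[k]$, and then it
occurs once. The cuts with $\ba''=\ell[k]$ correspond to the choices of
$\ell$ segments of $\ba$ ending in $k$.
\end{proof}

\section{Symmetric multisegments and permutations}\label{sec:frames}

\begin{definition}[\cite{D}]
A multisegment is \emph{symmetric} if its beginnings are distinct, its
ends are distinct, and no beginning is greater than an end.
\end{definition}

\begin{definition}
A \emph{frame} of size $n$ is a pair of sequences of integers
\[
 f=(x_1\le\dots\le x_n;\ y_1\le\dots\le y_n).
\]
A permutation $w\in S_n$ is \emph{admissible} for $f$ if
$x_i\le y_{w(i)}+1$ for all $i$. In that case we put
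\[
 \Phi(w)=\sum_{i=1}^n\,[x_i,y_{w(i)}].
\]
An admissible permutation $v$ is \emph{maximal} if
\begin{equation}\label{eq:max}
 i<j\text{ and }v(i)<v(j)\quad\Longrightarrow\quad
 x_i<x_j\text{ and }y_{v(i)}<y_{v(j)}.
\end{equation}
For frames named $f'$ and $f^*$ we write $\Phi'$ and $\Phi^*$.
\end{definition}

The \emph{frame of $\ba$} lists the beginnings and the ends of $\ba$ with
their multiplicities. For this frame, $\ba=\Phi(w)$ for some admissible
$w$.

\begin{lemma}\label{lem:max}
If $w$ is admissible and $\bb\le\Phi(w)$, then $\bb=\Phi(v)$ for some
maximal $v$.
\end{lemma}

\begin{proof}
An elementary operation exchanges the ends of two segments, so
$\bb=\Phi(v)$ for some admissible $v$. Choose such a $v$ of greatest
length. If \eqref{eq:max} failed for a pair $i<j$, exchanging $v(i)$ and
$v(j)$ would increase the length without changing the multiset of pairs
$(x_h,y_{v(h)})$.
\end{proof}

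Call a frame \emph{symmetric} if $x_1<\dots<x_n\le y_1<\dots<y_n$. Then
every $w\in S_n$ is maximal, and the $\Phi(w)$ are distinct symmetric
multisegments. A frame $f^*$ \emph{encloses} a frame $f$ of the same size
if $x^*_i\le x_i$ and $y^*_i\ge y_i$ for all $i$. Any two frames of size
$n$ are enclosed in a common symmetric frame: take $x^*_i=i-N$ and
$y_i^*=i+N$ with $N$ large.

\section{Descent of the degree}\label{sec:descent}

Fix $k\in\Z$, and let $M_\ell$ be the set of multisegments with exactly
$\ell$ segments ending in $k$. For $\bd\in M_0$ put
\[
 M_\ell(\bd)=\{\bc\in M_\ell:\bc^{(k)}=\bd\}.
\]

\begin{definition}
A multisegment is \emph{$k$-tight} if it contains no linked pair of
segments with ends $k-1$ and $k$. We put
\[
 S(\ba)_k=\{\bc\in S(\ba):\ell_k(\bc)=\ell_k(\ba)
 \text{ and $\bc$ is $k$-tight}\}.
\]
\end{definition}

This is the set defined in \cite{D} by the hypothesis $H_k(\ba)$.

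\begin{lemma}\label{lem:tight}
The set $M_\ell(\bd)$ contains exactly one $k$-tight multisegment
$\bd^\sharp$, and no other element of $M_\ell(\bd)$ is minimal in it.
\end{lemma}

\begin{proof}
An element of $M_\ell(\bd)$ is obtained from $\bd$ by appending $k$ to
$\ell$ segments ending in $k-1$, where any number of copies of the empty
segment $[k,k-1]$ may be used. The segments $[i,k-1]$ and $[i',k]$ are
linked if and only if $i<i'$. So the result is $k$-tight exactly when the
$\ell$ longest segments are chosen. In any other case there is a linked
pair $[i,k-1]$, $[i',k]$, and the elementary operation on it gives a
smaller element of $M_\ell(\bd)$.
\end{proof}

\begin{prop}\label{prop:key}
For all $\ell\ge0$, $\ba\in M_\ell$ and $\bd\in M_0$,
\[
 m(\bd^\sharp,\ba)=m(\bd,\ba^{(k)}).
\]
\end{prop}

\begin{proof}
Let $\D$ be the map of Lemma \ref{lem:D}, and put $\sigma=\pi(\ell[k])$.

\emph{Step 1: one constituent survives.} For $\bd\in M_0$ we have
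$\D(\pi(\bd)\times\sigma)=\D\pi(\bd+\ell[k])=\pi(\bd)$. Since
$S(\bd)\subseteq M_0$, Theorem \ref{teo:Z}(2) shows that $L_\bd$ is an
integral combination of elements $\pi(\bd')$ with $\bd'\in M_0$. Hence
\[
 \D(L_\bd\times\sigma)=L_\bd.
\]
Write $L_\bd\times\sigma$ as a sum of irreducible classes, with
repetitions. Their images under $\D$ are effective and add up to a single
irreducible class. So $\D$ kills all of them except one, which we call
$L_{\bd^*}$, and $\D L_{\bd^*}=L_\bd$. In particular $\bd\mapsto\bd^*$ is
injective.

\emph{Step 2: comparison of coefficients.} Let $\ba\in M_\ell$. Joining
$[i,k-1]$ and $[k]$ is an elementary operation, so
$\ba\le\ba^{(k)}+\ell[k]$. Therefore every constituent $L_\bc$ of
$\pi(\ba)$ occurs in $\pi(\ba^{(k)})\times\sigma$, and hence in
$L_\bd\times\sigma$ for some $\bd\in M_0$. By Step 1, either $\D L_\bc=0$
or $\bc=\bd^*$. Applying $\D$ to $\pi(\ba)=\sum_\bc m(\bc,\ba)L_\bc$ now
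gives
\[
 \pi(\ba^{(k)})=\sum_{\bd\in M_0}m(\bd^*,\ba)L_\bd.
\]
Thus $m(\bd^*,\ba)=m(\bd,\ba^{(k)})$. In particular,
\begin{equation}\label{eq:adj}
 \bd^*\le\ba\iff\bd\le\ba^{(k)}\qquad(\ba\in M_\ell,\ \bd\in M_0).
\end{equation}

\emph{Step 3: $\bd^*=\bd^\sharp$.} By \eqref{eq:adj} we have
$\bd^*\le\bd+\ell[k]$, so $\ell_k(\bd^*)\le\ell$. Equality holds by Lemma
\ref{lem:D}, because $\D\pi(\bd^*)$ contains $L_\bd$. Put
$\bc=(\bd^*)^{(k)}$. Taking $\ba=\bd^*$ in \eqref{eq:adj} gives both
$\bd\le\bc$ and $\bc^*\le\bd^*$. The latter implies
$\bc^*\le\bd+\ell[k]$, so $\bc\le\bd$ by \eqref{eq:adj} again. Hence
$\bd^*\in M_\ell(\bd)$. By \eqref{eq:adj} it is the least element of this
set, and Lemma \ref{lem:tight} identifies it with $\bd^\sharp$.
\end{proof}

\begin{teo}\label{teo:descent}
The map $\bc\mapsto\bc^{(k)}$ is a bijection from $S(\ba)_k$ onto
$S(\ba^{(k)})$. For $\bc\in S(\ba)_k$ and $\bb\in S(\ba)_k\cup\{\ba\}$,
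\[
 m(\bc,\bb)=m(\bc^{(k)},\bb^{(k)}).
\]
\end{teo}

\begin{proof}
Take $\ell=\ell_k(\ba)$. The $k$-tight elements of $M_\ell$ are the
$\bd^\sharp$ with $\bd\in M_0$. By Proposition \ref{prop:key},
$\bd^\sharp\le\ba$ if and only if $\bd\le\ba^{(k)}$. So
$\bd\mapsto\bd^\sharp$ is the inverse map. The formula is Proposition
\ref{prop:key} applied to $\bb\in M_\ell$.
\end{proof}

\remk The statement of Theorem \ref{teo:Z} is unchanged by the reflection
$[i,j]\mapsto[-j,-i]$ together with the exchange of the factors of
$\R\otimes\R$. So the results of this section also hold for left
truncation. In that version one counts the segments beginning in $k$, and
tightness excludes linked pairs with beginnings $k$ and $k+1$. The set
corresponding to $S(\ba)_k$ is written ${}_kS(\ba)$.

\section{Reduction to the symmetric case}\label{sec:reduction}

\subsection{Iterated truncation}

If $t$ is the right or the left truncation at $k$, write $\ba^t$ for its
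effect on $\ba$, and $S(\ba)_t$ for $S(\ba)_k$ or ${}_kS(\ba)$
respectively. For a sequence $\bt=(t_1,\dots,t_r)$ of truncations put
$\ba^\bt=\ba^{t_1\cdots t_r}$, where $t_1$ is applied first, and
\[
 S(\ba)_\bt=\{\bc\in S(\ba):
 \bc^{t_1\cdots t_{i-1}}\in S(\ba^{t_1\cdots t_{i-1}})_{t_i}
 \text{ for }i=1,\dots,r\}.
\]

\begin{prop}\label{prop:iter}
The map $\psi_\bt:S(\ba)_\bt\to S(\ba^\bt)$, $\bc\mapsto\bc^\bt$, is
bijective. Moreover:
\begin{description}
\item[(1)] $m(\bc,\bb)=m(\bc^\bt,\bb^\bt)$ for $\bc\in S(\ba)_\bt$ and
$\bb\in S(\ba)_\bt\cup\{\ba\}$;
\item[(2)] $\psi_\bt$ is an isomorphism of posets;
\item[(3)] $\pi(\ba^\bt)=\sum_{\bc\in S(\ba)_\bt}m(\bc,\ba)L_{\bc^\bt}$;
\item[(4)] if $\bb\in S(\ba)_\bt$ and $\bb^\bt=\ba^\bt$, then
$S(\bb)_\bt=S(\ba)_\bt$.
\end{description}
\end{prop}

\begin{proof}
The set $S(\ba)_\bt$ is the inverse image of
$S(\ba^{t_1})_{(t_2,\dots,t_r)}$ under the bijection
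$S(\ba)_{t_1}\to S(\ba^{t_1})$ of Theorem \ref{teo:descent}. Induction on
$r$ gives the bijectivity and (1). Parts (2) and (3) then follow from
Theorem \ref{teo:Z}(2). In (4), the definition gives
$S(\bb)_\bt\subseteq S(\ba)_\bt$, and both sets are in bijection with the
finite set $S(\ba^\bt)$.
\end{proof}

\subsection{Main result: the symmetrization theorem}

\begin{prop}\label{prop:frame}
Let $f$ be a frame and $f^*$ a symmetric frame enclosing it. There is a
sequence $\bt$ of truncations such that, for every $w$ admissible for $f$
and every $v$ maximal for $f$,
\begin{equation}\label{eq:frame}
 \Phi^*(w)^\bt=\Phi(w),\qquad
 m(\Phi(v),\Phi(w))=m(\Phi^*(v),\Phi^*(w)).
\end{equation}
If moreover $\Phi(v)\le\Phi(w)$, then $\Phi^*(v)\in S(\Phi^*(w))_\bt$.
\end{prop}

\begin{proof}
Raise $y_n$ to $y_n^*$ one unit at a time, then $y_{n-1}$ to $y^*_{n-1}$,
and so on. After that lower $x_1$ to $x_1^*$, then $x_2$ to $x_2^*$, and
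so on. Each step yields a frame in which the entry just moved differs from
all other entries of its sequence. It is enough to prove the assertions
for one step $f\to f'$, with $f'$ in place of $f^*$, and to check that $w$
stays admissible and $v$ stays maximal. The sequence $\bt$ then undoes the
steps, starting from the last.

By reflection we may assume that the step raises some $y_p$ from $k-1$ to
$k$. Admissibility is clearly preserved. So is \eqref{eq:max}, since the
step creates no new equality between entries.

The multisegment $\Phi'(w)$ has exactly one segment ending in $k$, which
is nonempty because $w$ is admissible for $f$, and
$\Phi'(w)^{(k)}=\Phi(w)$. The same holds for $v$. Suppose that $\Phi'(v)$
contains a linked pair
\[
 [x_i,y'_{v(i)}]=[x_i,k-1],\qquad[x_j,y'_{v(j)}]=[x_j,k].
\]
Then $x_i<x_j$, so $i<j$. Also $v(i)<v(j)$ and $y_{v(i)}=y_{v(j)}=k-1$,
which contradicts \eqref{eq:max}. Hence $\Phi'(v)$ is $k$-tight, that is,
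$\Phi'(v)=\Phi(v)^\sharp$ with $\ell=1$. Proposition \ref{prop:key} gives
\[
 m(\Phi'(v),\Phi'(w))=m(\Phi(v),\Phi(w)).
\]
If this number is nonzero, then $\Phi'(v)\in S(\Phi'(w))_k$.
\end{proof}

\begin{teo}\label{teo:main}
For every multisegment $\ba$ there are a symmetric multisegment
$\ba^\sym$, with the same number of segments, and a sequence $\bt$ of
truncations such that
\[
 \ba^\sym\in S(\ba^\sym)_\bt,\qquad(\ba^\sym)^\bt=\ba.
\]
The map $\psi_\bt:S(\ba^\sym)_\bt\to S(\ba)$ is an isomorphism of posets.
For $\bb\in S(\ba)$, the unique preimage $\bb^\sym$ of $\bb$ is symmetric,
and
\[
 m(\bb,\ba)=m(\bb^\sym,\ba^\sym).
\]
\end{teo}

\begin{proof}
Let $f$ be the frame of $\ba$, and choose $f^*$ and $\bt$ as in
Proposition \ref{prop:frame}. By Lemma \ref{lem:max} we can write
$\ba=\Phi(w)$ and $\bb=\Phi(v)$ with $w$ and $v$ maximal. Put
$\ba^\sym=\Phi^*(w)$ and $\bb^\sym=\Phi^*(v)$. By Proposition
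\ref{prop:frame}, both lie in $S(\ba^\sym)_\bt$, and their images are
$\ba$ and $\bb$. The remaining assertions follow from Proposition
\ref{prop:iter}.
\end{proof}

\remk In \cite[\S6]{D} the sequence $\bt$ is recorded by auxiliary
multisegments. A segment $[p,q]$ stands for the right truncations at
$p,\dots,q$, the segments are used in order of decreasing end, and the
convention on the left is the mirror image. Our $\bt$ can be chosen in
this form, since the proof of Proposition \ref{prop:frame} allows any path
on which each entry is unrepeated at the moment it is truncated. Take the
$y_j^*$ consecutive, and descend to the $y_j$ in rounds. In each round,
consider the last maximal run of indices that have not reached their
targets, and lower its entries by one, from left to right. An index that
has not reached its target has moved in every round in which its right
neighbour moved. It follows that each entry is unrepeated when it is
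lowered, that each round sweeps out a segment, and that the ends of these
segments decrease. The beginnings are treated in the same way.

\subsection{An example}\label{sec:ex}

Take $\ba=[1]+[2]+[2]+[3]$ and $\bb=[1,2]+[2,3]$, as in
\cite[\S6.3]{D}. The frame of $\ba$ is $(1,2,2,3;\,1,2,2,3)$. In one-line
notation the maximal permutations are $w=1324$ and $v=3412$, and
\[
 \Phi(v)=[1,2]+[2,3]+[2,1]+[3,2]
\]
has two empty terms. With $f^*=(0,1,2,3;\,3,4,5,6)$ we obtain
\begin{align*}
 \ba^\sym&=[0,3]+[1,5]+[2,4]+[3,6],\\
 \bb^\sym&=[0,5]+[1,6]+[2,3]+[3,4].
\end{align*}

\section{Applications}

\subsection{Proof of Zelevinsky's conjecture}

We use the formulation of \cite[\S7]{D}. Order the segments by increasing
end, and those with the same end by increasing length. Given two segments,
either one contains the other, or they are linked and intersect, or they
are linked and disjoint (\emph{juxtaposed}), or they are disjoint and not
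linked (\emph{unrelated}). This is their \emph{relation type}.

\begin{definition}
Two multisegments $\ba$ and $\ba'$ \emph{have the same relation type} if
there is a bijection $\xi$ between their segments which preserves the
order and the relation types, and which has the form
$\xi[x,y]=[\beta(x),\varepsilon(y)]$. Here $\beta$ is a bijection between
the sets of beginnings, and $\varepsilon$ is a bijection between the sets
of ends. For $\bb\in S(\ba)$ we then put
\[
 \Xi(\bb)=\sum_{[x,y]\in\bb}[\beta(x),\varepsilon(y)].
\]
\end{definition}

\begin{teo}\label{teo:conj}
If $\ba$ and $\ba'$ have the same relation type, then $\Xi$ is an
isomorphism of posets from $S(\ba)$ onto $S(\ba')$, and
\[
 m(\bb,\ba)=m(\Xi(\bb),\ba')\qquad(\bb\in S(\ba)).
\]
\end{teo}

\begin{proof}
The map $\varepsilon$ is increasing because $\xi$ preserves the order.
Let $[x,y]$ and $[\tilde x,\tilde y]$ be segments of $\ba$. We have
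$x\le\tilde x$ if and only if the first contains the second, or neither
contains the other and $y<\tilde y$. We have $\tilde x=y+1$ (resp.\
$\tilde x>y+1$) if and only if they are juxtaposed (resp.\ unrelated) and
$y<\tilde y$. Hence $\beta$ is increasing, and $\tilde x-y-1$ is positive,
zero or negative according as $\beta(\tilde x)-\varepsilon(y)-1$ is.

It follows that the frames $f$ of $\ba$ and $f'$ of $\ba'$ have the same
admissible permutations and the same maximal permutations, and that
$\Xi(\Phi(u))=\Phi'(u)$ whenever $\Phi(u)\in S(\ba)$. Choose a symmetric
frame $f^*$ enclosing both. Given $\bb,\bc\in S(\ba)$, write $\bb=\Phi(v)$
and $\bc=\Phi(u)$ with $v,u$ maximal. Applying \eqref{eq:frame} to $f$ and
to $f'$ gives
\[
 m(\bb,\bc)=m(\Phi^*(v),\Phi^*(u))=m(\Xi(\bb),\Xi(\bc)).
\]
The case $\bc=\ba$ is the required formula. By Theorem \ref{teo:Z}(2),
$\Xi$ maps $S(\ba)$ into $S(\ba')$ and preserves the order. Its inverse is
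the map defined by $\xi^{-1}$.
\end{proof}

\subsection{Kazhdan--Lusztig polynomials}\label{sec:KL}

In this subsection $\rho$ is the trivial character of $GL_1(F)$. Let $V$
be a finite-dimensional $\Z$-graded complex vector space, $E$ the space of
its endomorphisms of degree $1$, and $G=\prod_rGL(V_r)$. The $G$-orbits
$O_\ba$ in $E$ are indexed by multisegments, with a segment $[i,j]$ for
each Jordan block running from $V_i$ to $V_j$. Let $B\subset GL_n(\C)$ be
the upper triangular subgroup. We quote the same two theorems as \cite{D}:
\begin{itemize}
\item $m(\bb,\ba)$ is the total dimension of the stalk of
$IC(\overline{O_\bb})$ at a point of $O_\ba$ \cite{Z3,CG,A};
\item $P_{w,v}(1)$ is the total dimension of the stalk of
$IC(\overline{BvB})$ at $w$, where $P_{w,v}$ is the Kazhdan--Lusztig
polynomial of $S_n$ \cite{KL}.
\end{itemize}

\begin{cor}[{cf.\ \cite{S,H,D}}]
For any frame, any admissible $w$ and any maximal $v$,
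\[
 m(\Phi(v),\Phi(w))=P_{w,v}(1).
\]
\end{cor}

\begin{proof}
By \eqref{eq:frame} and the existence of a common enclosing frame, it is
enough to treat the symmetric frame $x_i=i$, $y_i=n+i$. For $1\le i\le n$
take $V_i=\C^i\subseteq\C^n$ and $V_{n+i}=\C^n/\C^{i-1}$. For
$z\in GL_n(\C)$, let $T(z)\in E$ consist of the inclusions
$V_1\to\dots\to V_n$, the map $z:V_n\to V_{n+1}$, and the projections
$V_{n+1}\to\dots\to V_{2n}$. For a permutation matrix $u$ we have
$T(u)\in O_{\Phi(u)}$. Since $B$ acts on every $V_r$, compatibly with the
inclusions and projections, $T(BuB)\subseteq O_{\Phi(u)}$.

Write $E=E'\times\operatorname{Hom}(V_n,V_{n+1})$ and $T(z)=(T',z)$. The
orbit $G\cdot T'$ is the open subset of $E'$ where every component has
full rank. Hence the map
\[
 G\times GL_n(\C)\to E,\qquad
 (h,z)\mapsto h\cdot T(z)=(h\cdot T',\,h_{n+1}zh_n^{-1})
\]
is smooth. By the Bruhat decomposition, the inverse image of
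$O_{\Phi(u)}$ is $G\times BuB$. Smooth pullback preserves intersection
complexes up to a shift, so the two stalks have the same total dimension.
\end{proof}

In the example of section \ref{sec:ex}, $P_{1324,3412}=1+q$, and so
$m(\bb,\ba)=2$.

\end{document}
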